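\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,includehead,width=15.1cm,height=22.7cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb C}{\mathbb P}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Et}{{\mathcal E}^{\mathrm{top}}}
\newcommand{\Eb}{{\mathcal E}^{\mathrm{bot}}}
\newcommand{\Tor}{{\mathrm S}}
\newcommand{\per}{\operatorname{per}}
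\newcommand{\cc}{{\mathbf c}}
\newcommand{\dd}{{\mathbf d}}
\newcommand{\bl}{{\mathbf l}}
\newcommand{\rr}{{\mathbf r}}
\newcommand{\ww}{{\mathbf w}}
\newcommand{\xx}{{\mathbf x}}
\newcommand{\eps}{\varepsilon}

\title[Polynomiality of Severi degrees of toric surfaces]{A Short Proof of the Polynomiality of\\ Severi Degrees of Toric Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Severi degrees, node polynomials, toric surfaces, floor diagrams, linear recurrences}

\begin{document}

\begin{abstract}
A Severi degree counts the curves with $\delta$ nodes in a linear system which pass through generic points. Ardila and Block proved that, for the toric surfaces of $h$-transverse polygons, this number is eventually a polynomial in the multidegree and in the parameters of the surface. Liu and Osserman strengthened this to a product formula, using a linearity theorem of Liu.

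We give a short proof of the theorems of Ardila and Block, and of the product formula, for all $h$-transverse polygons with two horizontal edges and no edge shorter than $\delta$. We write Brugall\'e and Mikhalkin's marked floor diagrams as tuples of words. Deleting a letter gives a linear recurrence with constant coefficients, whose solution is a multiple of a single exponential. The symmetry of $\PP^1\times\PP^1$ then shows how the multiple depends on the height of the polygon.
\end{abstract}

\maketitle

\section{Introduction and Main Theorems}\label{sec:intro}

\subsection{Node polynomials for smooth surfaces.}
Let $N^{d,\delta}$ be the number of plane curves of degree $d$, reducible or not, which have $\delta$ nodes and contain $d(d+3)/2-\delta$ given generic points. Di~Francesco and Itzykson \cite{DI} predicted that it agrees with a polynomial in $d$ once $d$ is large compared with $\delta$. Fomin and Mikhalkin \cite{FM} proved this with floor diagrams, and Block \cite{Bl} showed that $d\ge\delta$ is enough. G\"ottsche's conjecture \cite{Go}, proved by Tzeng \cite{Tz} and by Kool, Shende and Thomas \cite{KST}, extends polynomiality to every smooth projective surface.

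\subsection{Node polynomials for toric surfaces.}
Ardila and Block \cite{AB} found the same behavior in a family of toric surfaces, most of which are singular. Our aim is to derive their two main theorems from an elementary recurrence. We keep their notation.

\begin{notation}\label{not:polygon}
A convex lattice polygon $\Delta$ is \emph{$h$-transverse} if each of its non-horizontal edges is parallel to $(c,-1)$ for some $c\in\ZZ$, called the \emph{direction} of that edge. Going down the right side of $\Delta$ we meet edges of directions $c^r_1>\dots>c^r_n$ and lattice lengths $d^{\,r}_1,\dots,d^{\,r}_n$. Going down the left side we meet directions $c^l_1<\dots<c^l_m$ and lattice lengths $d^{\,l}_1,\dots,d^{\,l}_m$. The widths of $\Delta$ at the top and bottom are $d^{\,t}$ and $d^{\,b}$, and its height is $M$, so that
\begin{equation}\label{eq:Mdb}
M=\sum_i d^{\,r}_i=\sum_j d^{\,l}_j,\qquad
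d^{\,b}=d^{\,t}+\sum_i c^r_id^{\,r}_i-\sum_j c^l_jd^{\,l}_j .
\end{equation}
We put $\cc=(\cc^r;\cc^l)$, $\dd=(d^{\,t};\dd^r;\dd^l)$ and $\Delta=\Delta(\cc,\dd)$. We call $\Delta$ \emph{$\delta$-large} if
\[
d^{\,t},\ d^{\,b},\ d^{\,r}_i,\ d^{\,l}_j\ \ge\ \delta\qquad(1\le i\le n,\ 1\le j\le m).
\]
\end{notation}

The polygon $\Delta$ defines a toric surface $\Tor(\cc)$ and a linear system of multidegree $\dd$ on it. As in \cite[Section 2]{AB}, the \emph{Severi degree} $N^{\dd,\delta}_{\Tor(\cc)}=N^{\Delta,\delta}$ is the number of $\delta$-nodal curves in $(\CC^*)^2$, reducible or not, which have Newton polygon $\Delta$ and contain $|\Delta\cap\ZZ^2|-1-\delta$ given generic points.

\begin{theorem}[Polynomiality for a fixed surface]\label{thm:fixed}
Let $m,n,\delta\ge1$ and $\cc\in\ZZ^{m+n}$. There is a combinatorially defined polynomial $p^\cc_\delta(\dd)$ such that
\[
N^{\dd,\delta}_{\Tor(\cc)}=p^\cc_\delta(\dd)
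\]
whenever $\Delta(\cc,\dd)$ is $\delta$-large.
\end{theorem}

\begin{theorem}[Polynomiality for a varying surface]\label{thm:universal}
Let $m,n,\delta\ge1$. There is a combinatorially defined polynomial $p_\delta(\cc,\dd)$ such that
\[
N^{\dd,\delta}_{\Tor(\cc)}=p_\delta(\cc,\dd)
\]
whenever $\Delta(\cc,\dd)$ is $\delta$-large and all the differences $c^r_i-c^r_{i+1}$ and $c^l_{j+1}-c^l_j$ are at least $\delta+1$.
\end{theorem}

These statements contain \cite[Theorems 1.2 and 1.3]{AB}. The latter assume in addition that $d^{\,r}_i,d^{\,l}_j\ge\delta+1$, impose two further lower bounds of $2\delta$ at the top and bottom, and ask that the vertices on the two sides be at well separated heights.

Both theorems will be read off from one formula for the series
\[
\N_\Delta=\sum_{\nu\ge0}N^{\Delta,\nu}\,t^\nu .
\]
A \emph{side vertex} $v$ of $\Delta$ is the common endpoint of two right edges or of two left edges. Its \emph{determinant} $\det v$ is the corresponding difference $c^r_i-c^r_{i+1}$ or $c^l_{j+1}-c^l_j$. Let $P(z)=\prod_{i\ge1}(1-z^i)^{-1}$ be the generating function of partitions, and define $q\in t+t^2\ZZ[[t]]$ by
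\begin{equation}\label{eq:q}
t=\sum_{k,\ell\ge1}k^2\ell\,q^{k\ell}=q+6q^2+12q^3+\cdots .
\end{equation}

\begin{theorem}[Product formula]\label{thm:product}
There are series $B,C,K\in1+t\QQ[[t]]$ such that, for every $\delta\ge1$ and every $\delta$-large $h$-transverse polygon $\Delta$,
\[
\N_\Delta\equiv C\,(t/q)^{|\Delta\cap\ZZ^2|-1}\,B^{|\partial\Delta\cap\ZZ^2|}\prod_v K^{\det v}P(q^{\det v})\pmod{t^{\delta+1}},
\]
where $v$ runs over the side vertices of $\Delta$.
\end{theorem}

\subsection{The relationship with earlier proofs.}\label{sec:earlier}
What is new here is the proof. The product formula and the threshold $\delta$ are due to Liu and Osserman \cite{LO}, who also treat polygons with $d^{\,t}=0$ or $d^{\,b}=0$.

Like the earlier proofs, ours starts from the floor diagram theorem of Brugall\'e and Mikhalkin \cite{BM}, which expresses a Severi degree as a finite sum. Ardila and Block cut each diagram into the templates of \cite{FM}. They then sum piecewise polynomial functions over the lattice points of varying polytopes, which requires control of the combinatorial types of these polytopes and their unimodularity. The second known route passes to $\log\N_\Delta$, following Block, Colley and Kennedy \cite{BCK}. It rests on Liu's theorem \cite{Liu} that each template contributes linearly to the logarithm, which she proves through a reciprocity and a decomposition theory for an auxiliary class of words. Liu and Osserman then sum over templates and analyze the effect of reordering the edges of $\Delta$. The extensions to refined and relative counts in \cite{GK,DN} follow this second route.

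We use no result of \cite{AB}, \cite{Liu} or \cite{LO}, and we never count the markings of an individual diagram. The summed form of Liu's theorem is our Proposition~\ref{prop:exp}, which follows from a recurrence by one induction. Because it is stated as an exponential formula, the left and right sides of $\Delta$ separate at once. The substitution \eqref{eq:q}, which is G\"ottsche's $t=DG_2(q)$, appears as the characteristic equation of the recurrence.

Several ingredients have precedents. Section~\ref{sec:floor} is a reformulation of known material: our $Z_M(\beta)$ is the series $\N(\beta,t)$ of \cite{LO}, and Proposition~\ref{prop:words} is equivalent to \cite[Proposition 3.3]{AB}. Marked floor diagrams are read as products of operators in \cite{CP,BG}, and as words in \cite{BlM}. The shape of Proposition~\ref{prop:exp} is the one suggested by Good's multivariate Lagrange inversion \cite{Good}, although that theorem is not needed. The connectedness argument in Lemma~\ref{lem:boundary} parallels the fact that only single templates contribute to the logarithm \cite{BCK,Liu}. Partitions are attached to the vertices of $\Delta$ in \cite{LO,Me}. Finally, the invariance of Severi degrees under changes of coordinates is used to relate coefficients in \cite{LO} and, for $\PP^1\times\PP^1$, in \cite{GK}.

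\subsection{Outline.}
In Section~\ref{sec:floor} we recall floor diagrams and encode them by words. In Section~\ref{sec:recurrence} we derive the recurrence and solve it. Section~\ref{sec:polynomiality} completes the proofs of the three theorems. In Section~\ref{sec:computations} we work out the cases of one and two nodes, and in Section~\ref{sec:further} we list some questions.

\section{Counting curves with floor diagrams and words}\label{sec:floor}

\subsection{Marked floor diagrams.}
Let $D_r$ be the multiset in which $c^r_i$ occurs $d^{\,r}_i$ times, and define $D_l$ in the same way. The data $(D_l,D_r,d^{\,t},d^{\,b})$ determine $\Delta$ up to translation and are additive under Minkowski sums. So is the \emph{lattice perimeter} $\per\Delta=d^{\,t}+d^{\,b}+2M$, which equals $|\partial\Delta\cap\ZZ^2|$ unless $\Delta$ degenerates to a segment.

\begin{definition}
A \emph{$\Delta$-floor diagram} $\D$ is a finite acyclic directed graph, with a positive integer weight on each edge and two integers $l(v),r(v)$ at each vertex $v$. Multiple edges are allowed, and an edge may lack its initial vertex, its terminal vertex, or both. We require that:
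\begin{itemize}
\item exactly $d^{\,t}$ edges lack an initial vertex, exactly $d^{\,b}$ edges lack a terminal vertex, and all these edges have weight $1$;
\item the multisets of the $l(v)$ and of the $r(v)$ are $D_l$ and $D_r$;
\item at each vertex $v$, the outgoing weight minus the incoming weight is $r(v)-l(v)$.
\end{itemize}
The \emph{size} of $\D$ is its total number of vertices and edges, and its \emph{multiplicity} $\mu(\D)$ is the product of the squares of its weights. A \emph{marking} is a linear order on the vertices and edges in which every edge comes after its initial vertex and before its terminal vertex. Marked diagrams are counted up to isomorphism.
\end{definition}

For connected diagrams this is the definition in \cite{BM}, with the orientation reversed.

\begin{theorem}[{Brugall\'e--Mikhalkin \cite[Theorem 3.6]{BM}}]\label{thm:BM}
Let $\Delta$ be $h$-transverse and $g\ge0$. The number of irreducible curves in $(\CC^*)^2$ of genus $g$ and Newton polygon $\Delta$ through $\per\Delta+g-1$ generic points is $\sum\mu(\D)$, summed over the connected marked $\Delta$-floor diagrams with first Betti number $g$.
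\end{theorem}

By Euler's formula, these diagrams are the connected ones of size $\per\Delta+g-1$. The theorem holds trivially for segments: both sides are $1$ if the segment is primitive and $g=0$, the diagram being a lone vertex or a lone edge, and both are $0$ otherwise.

\begin{corollary}\label{cor:reducible}
We have $N^{\Delta,\delta}=\sum\mu(\D)$, summed over all marked $\Delta$-floor diagrams of size $s=|\Delta\cap\ZZ^2|-1-\delta$.
\end{corollary}

\begin{proof}
We use the standard dictionary between nodes and genus \cite[Section 5]{Mi}. The curves counted by $N^{\Delta,\delta}$ are the reduced curves with Newton polygon $\Delta$ through the $s$ points whose genus $g$ satisfies $s=\per\Delta+g-1$. Here $g-1=\sum(g_i-1)$ if the components have genera $g_i$. The Newton polygons $\Delta_i$ of the components have Minkowski sum $\Delta$. The $i$th component contains at most $\per\Delta_i+g_i-1$ of the generic points. These bounds add up to $s$, so they are all attained and each point lies on just one component.

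Thus a curve amounts to a partition of $\{1,\dots,s\}$ into blocks, a polygon $\Delta_i$ for each block with $\sum\Delta_i=\Delta$, and for each block one of the curves counted in Theorem~\ref{thm:BM}. A marked diagram of size $s$ amounts to the same partition and polygons, together with a connected marked $\Delta_i$-floor diagram on each block. Now apply Theorem~\ref{thm:BM} to each block.
\end{proof}

\subsection{From diagrams to words.}
In a marked diagram, call the vertices $v_1,\dots,v_M$ in the order of the marking. They divide the marking into \emph{gaps} $0,1,\dots,M$, where gap $j$ lies after $v_j$ and before $v_{j+1}$. An edge from $v_a$ to $v_{b+1}$ passes over the gaps $a,\dots,b$, and the marking places it in one of them. Here $a=0$ if the edge has no initial vertex, and $b=M$ if it has no terminal vertex.

\begin{definition}
A \emph{letter} is a pair $e=(I_e,k_e)$, where $I_e=[a,b]$ is a real interval with integer endpoints $a\le b$ and $k_e$ is a positive integer. Its \emph{flow} $f_e$ is the vector with entries $k_e$ in positions $a,\dots,b$ and $0$ elsewhere. Put
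\[
\delta(e)=k_e(b-a+1)-1,\qquad u_e=k_e^2\,t^{\delta(e)} .
\]
The letter is \emph{long} if $\delta(e)>0$; the only other letters are the \emph{short} ones $([j,j],1)$. Let
\begin{align*}
\Et&=\{e:\ a\ge1,\text{ or }a=0\text{ and }k_e=1\},\\
\Eb&=\{e:\ b\le M-1,\text{ or }b=M\text{ and }k_e=1\},
\end{align*}
and $\E_M=\Et\cap\Eb$. An \emph{$M$-system} is a tuple $(W_0,\dots,W_M)$, where $W_j$ is a finite and possibly empty word in the letters $e\in\E_M$ with $j\in I_e$. Its \emph{flow} is $\sum f_e\in\ZZ^{M+1}$ and its \emph{value} is $\prod u_e$, both taken over all occurrences of letters. For $\beta=(\beta_0,\dots,\beta_M)\in\ZZ^{M+1}$, let $Z_M(\beta)\in\ZZ[t]$ be the sum of the values of the $M$-systems with flow $\beta$.
\end{definition}

We write $|\beta|$ for the sum of the entries of a vector $\beta$. Let $\ww=(w_0,\dots,w_M)$ list the widths of $\Delta$ at integer heights from top to bottom, so that
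\begin{equation}\label{eq:points}
|\Delta\cap\ZZ^2|-1=|\ww|+M .
\end{equation}
If $\rr\in\ZZ^M$ has weakly decreasing rearrangement $\rr^\downarrow$, its \emph{deficit} is the vector $\rho(\rr)$ with entries
\[
\rho_j(\rr)=\sum_{i=1}^j(r^\downarrow_i-r_i)\ \ge0\qquad(0\le j\le M).
\]

\begin{proposition}\label{prop:words}
For every $h$-transverse polygon $\Delta$,
\begin{equation}\tag{Severi1}\label{eq:S1}
\N_\Delta=\sum_{\bl,\rr}t^{|\rho(\rr)|+|\rho(-\bl)|}\,Z_M\bigl(\ww-\rho(\rr)-\rho(-\bl)\bigr),
\end{equation}
where $\bl$ and $\rr$ run over the distinct permutations of $D_l$ and $D_r$.
\end{proposition}

\begin{proof}
Given a marked diagram, put $l_i=l(v_i)$ and $r_i=r(v_i)$. Record an edge of weight $k$ passing over the gaps $a,\dots,b$ as the letter $([a,b],k)$, and let $W_j$ list, in order, the edges placed in gap $j$. These data determine the marked diagram up to isomorphism. The conditions defining a floor diagram say exactly that $(W_0,\dots,W_M)$ is an $M$-system whose flow $\beta$ has $\beta_0=d^{\,t}$ and $\beta_j-\beta_{j-1}=r_j-l_j$. This flow is $\ww$ when $\rr$ and $-\bl$ are weakly decreasing, so in general it is $\ww-\rho(\rr)-\rho(-\bl)$.

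If the diagram has $E$ edges, then $\sum\delta(e)=|\beta|-E$. By Corollary~\ref{cor:reducible} and \eqref{eq:points}, it contributes $\prod k_e^2$ to $N^{\Delta,\nu}$, where
\[
\nu=(|\ww|+M)-(M+E)=|\ww|-|\beta|+\sum\delta(e).
\]
This is also its contribution to the right side of \eqref{eq:S1}.
\end{proof}

\begin{example}
The trapezoid with vertices $(0,0),(4,0),(2,2),(0,2)$ has $\ww=(2,3,4)$ and only one pair $(\bl,\rr)$. A system contributing to $N^{\Delta,1}$ has one long letter, which is $([1,1],2)$, $([0,1],1)$ or $([1,2],1)$. Counting its possible positions among the short letters gives $N^{\Delta,1}=4\cdot2+(2+3)+(3+4)=20$.
\end{example}

\section{A recurrence for floor diagrams and its solution}\label{sec:recurrence}

Throughout this section $M\ge1$ is fixed, and $\eps_0,\dots,\eps_M$ are the unit vectors of $\ZZ^{M+1}$. For a set $\F$ of letters, $\F(j)$ denotes the set of long letters $e\in\F$ with $j\in I_e$.

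\subsection{Deleting a letter.}

\begin{lemma}\label{lem:rec}
If $\beta_j\ge1$, then
\begin{equation}\label{eq:rec}
Z_M(\beta)\equiv Z_M(\beta-\eps_j)+\sum_{e\in\E_M(j)}u_e\,Z_M(\beta-f_e)\pmod{t^{\beta_j}} .
\end{equation}
\end{lemma}

\begin{proof}
Deleting the first letter of $W_j$ shows that the right side is the total value of the systems of flow $\beta$ in which $W_j$ is not empty. Suppose that $W_j$ is empty. Then each letter $e$ of the system with $j\in I_e$ belongs to another word, so $I_e$ contains at least two integers and $\delta(e)\ge2k_e-1\ge k_e$. These $k_e$ add up to $\beta_j$, so the value of the system is divisible by $t^{\beta_j}$.
\end{proof}

\subsection{Solving the recurrence.}
Since \eqref{eq:rec} has constant coefficients, we look for a solution of the form $\xx^{-\beta}=\prod_jx_j^{-\beta_j}$. For any set $\F$ of letters, consider the \emph{characteristic equations}
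\begin{equation}\label{eq:char}
x_j=1-\sum_{e\in\F(j)}u_e\,\xx^{f_e}\qquad(j\in\ZZ).
\end{equation}
Each $u_e$ here is divisible by $t$, and $\F(j)$ has finitely many letters with a given $\delta(e)$. So the equations express each coefficient of $x_j$ through finitely many coefficients of lower order. They therefore have a unique solution in power series, which we denote by $x^\F_j\in1+t\ZZ[[t]]$.

From now on $x_j$ stands for $x_j^{\E_M}$, and $\xx=(x_0,\dots,x_M)$. Multiplying \eqref{eq:char} by $\xx^{-\beta}$ shows that the function $\beta\mapsto\xx^{-\beta}$ satisfies \eqref{eq:rec} with equality. The next proposition is the main step of the proof.

\begin{proposition}\label{prop:exp}
There is a series $C_M\in1+t\ZZ[[t]]$ such that
\[
Z_M(\beta)\equiv C_M\,\xx^{-\beta}\pmod{t^{\nu+1}}
\]
whenever $\nu\ge0$ and $\beta$ lies in the orthant $O_\nu=\{\beta\in\ZZ^{M+1}:\beta_0,\dots,\beta_M\ge\nu\}$.
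\end{proposition}

\begin{proof}
Let $F_\nu(\beta)$ be the coefficient of $t^\nu$ in $Z_M(\beta)-C_M\xx^{-\beta}$. Since $\xx^{-\beta}$ has constant term $1$, we can choose the coefficients of $C_M$ one after another so that $F_\nu(\nu,\dots,\nu)=0$ for all $\nu$. The constant term of $C_M$ is then $Z_M(0)=1$. As $O_0\supset O_1\supset\cdots$, it suffices to show that $F_\nu$ vanishes on $O_\nu$, and we do so by induction on $\nu$.

Let $\beta\in O_\nu$ have an entry $\beta_j>\nu$. Taking the coefficient of $t^\nu$ in the recurrence gives
\[
F_\nu(\beta)-F_\nu(\beta-\eps_j)=\sum_{e\in\E_M(j),\ \delta(e)\le\nu}k_e^2\,F_{\nu-\delta(e)}(\beta-f_e).
\]
In each term $\beta-f_e\in O_{\nu-\delta(e)}$. Indeed, if $I_e$ contains at least two integers, then the entries of $\beta$ drop by at most $k_e\le\delta(e)$. If $I_e=[j,j]$, then only $\beta_j\ge\nu+1$ drops, and it drops by $k_e=\delta(e)+1$. So the right side vanishes by induction, and $F_\nu(\beta)=F_\nu(\beta-\eps_j)$. Lowering one entry at a time, we reach $F_\nu(\beta)=F_\nu(\nu,\dots,\nu)=0$.
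\end{proof}

\subsection{The characteristic roots.}
When $\F$ is the set of all letters, the equations \eqref{eq:char} are invariant under translation of the indices, so all the $x^\F_j$ equal one series $\xi$. A given integer lies in $\ell$ of the sets of $\ell$ consecutive integers, and so \eqref{eq:char} becomes
\[
1=\sum_{k,\ell\ge1}k^2\ell\,t^{k\ell-1}\xi^{k\ell}.
\]
Comparing with \eqref{eq:q}, we find $\xi=q/t$. The $x_j$ differ from $\xi$ by one correction from the top and one from the bottom. Define
\[
\alpha_j=\log\xi-\log x_j^{\Et}\qquad(j\ge0),
\]
and note that these series do not depend on $M$.

\begin{lemma}\label{lem:boundary}
The series $\alpha_j$ is divisible by $t^{j+1}$, and for $0\le j\le M$,
\[
x_j\equiv\xi\exp(-\alpha_j-\alpha_{M-j})\pmod{t^{M+1}} .
\]
In particular, $x_j\equiv\xi\pmod{t^{\min(j,M-j)+1}}$.
\end{lemma}

\begin{proof}
For the moment treat the $u_e$, for all long letters $e$, as independent variables of degree $\delta(e)$. Let $X_j$ be the resulting solution of \eqref{eq:char} when $\F$ is the set of all letters. For any other $\F$, the solution is obtained by setting $u_e=0$ for $e\notin\F$. Hence $\log\xi-\log x^\F_j$ is the sum of those terms of $\log X_j$ which involve a letter outside $\F$, evaluated at $u_e=k_e^2t^{\delta(e)}$.

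Call a monomial $u_{e_1}\cdots u_{e_p}$ \emph{$j$-connected} if $U=\{j\}\cup I_{e_1}\cup\dots\cup I_{e_p}$ is an interval. If $j\in I_e$, and we multiply $u_e$ by monomials each of which is $i$-connected for some $i\in I_e$, the result is $j$-connected. By \eqref{eq:char} and induction on the degree, all monomials of $X_j$ are $j$-connected. Products of $j$-connected monomials are $j$-connected, so the same holds for $\log X_j$.

A letter $e=([a,b],k)$ has $\delta(e)\ge(b-a)+(k-1)$. So the degree of a $j$-connected monomial is at least the length of $U$, and it is larger if some letter has $k\ge2$. Suppose that the monomial involves a letter outside $\Et$. Then either $\min U\le-1$, or $\min U=0$ and some letter has $k\ge2$. In both cases
\[
\text{degree}\ \ge\ \max U+1 .
\]
Since $\max U\ge j$, this shows that $t^{j+1}$ divides $\alpha_j$. If the monomial also involves a letter outside $\Eb$, then $\max U\ge M$, and its degree is at least $M+1$.

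Modulo $t^{M+1}$, the terms of $\log X_j$ which involve a letter outside $\E_M$ therefore fall into two disjoint classes. Those with a letter outside $\Et$ add up to $\alpha_j$. Those with a letter outside $\Eb$ add up to $\alpha_{M-j}$, by the reflection $i\mapsto M-i$. Hence $\log\xi-\log x_j\equiv\alpha_j+\alpha_{M-j}$.
\end{proof}

By the first part of the lemma we may define
\begin{equation}\label{eq:BK}
B=\exp\sum_{j\ge0}\alpha_j,\qquad K=\exp\sum_{j\ge0}j\,\alpha_j .
\end{equation}

\section{Polynomiality of Severi degrees}\label{sec:polynomiality}

In this section $\delta\ge1$, the polygon $\Delta$ is $\delta$-large, and $\equiv$ denotes congruence modulo $t^{\delta+1}$.

\subsection{Separating the two sides.}
By convexity $w_j\ge\min(d^{\,t},d^{\,b})\ge\delta$ for all $j$. Consider a term $t^\sigma Z_M(\beta)$ of \eqref{eq:S1}, where $\sigma=|\rho(\rr)|+|\rho(-\bl)|$. If $\sigma\le\delta$, then $\beta\in O_{\delta-\sigma}$, and Proposition~\ref{prop:exp} gives $t^\sigma Z_M(\beta)\equiv t^\sigma C_M\xx^{-\beta}$. If $\sigma>\delta$, this congruence is trivial. The sum over $(\bl,\rr)$ now factors:
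\begin{equation}\tag{Severi2}\label{eq:S2}
\N_\Delta\equiv C_M\,\xx^{-\ww}\,R(D_r)\,R(-D_l),\qquad
R(D)=\sum_{\rr}\prod_{j=0}^M(t\,x_j)^{\rho_j(\rr)},
\end{equation}
where the last sum is over the distinct permutations $\rr$ of the multiset $D$. We evaluate the factors in turn.

\subsection{From permutations to partitions.}

\begin{lemma}\label{lem:perm}
Let $D$ be a multiset of $M$ integers with values $c_1>\dots>c_n$ and multiplicities $d_1,\dots,d_n\ge\delta$. Then
\[
R(D)\equiv\prod_{i=1}^{n-1}P(q^{c_i-c_{i+1}}).
\]
\end{lemma}

\begin{proof}
A set $S=\{s_1<\dots<s_p\}$ of positive integers corresponds to the partition $\pi$ with parts $s_1-1\le s_2-2\le\dots\le s_p-p$, zeros being ignored. This is a bijection onto the partitions with at most $p$ parts. Since $\pi$ has at most $|\pi|$ nonzero parts, each of size at most $|\pi|$,
\begin{equation}\label{eq:window}
s_a=a\ \text{ for }a\le p-|\pi|,\qquad s_a\le p+|\pi|\ \text{ for all }a .
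\end{equation}
Put $\rho_j(S)=\min(j,p)-|S\cap[1,j]|$. This is the number of $a$ with $a\le j<s_a$. Thus $\sum_j\rho_j(S)=|\pi|$, and by \eqref{eq:window}, $\rho_j(S)=0$ unless $|j-p|<|\pi|$.

Let $p_i=d_1+\dots+d_i$ and $\gamma_i=c_i-c_{i+1}$. Setting $S_i=\{a:r_a\ge c_i\}$ identifies the permutations $\rr$ of $D$ with the chains $S_1\subset\dots\subset S_{n-1}\subset\{1,\dots,M\}$ such that $|S_i|=p_i$. Let $\pi_i$ be the partition of $S_i$. From $r_a=c_n+\sum_{i:\,a\in S_i}\gamma_i$ we get
\[
\rho_j(\rr)=\sum_{i=1}^{n-1}\gamma_i\,\rho_j(S_i),\qquad
|\rho(\rr)|=\sum_{i=1}^{n-1}\gamma_i|\pi_i| .
\]
If $\rho_j(\rr)\ne0$, then $|j-p_i|<|\rho(\rr)|$ for some $i<n$. As $\delta\le p_i\le M-\delta$, this forces $\min(j,M-j)>\delta-|\rho(\rr)|$. The term of $\rr$ in $R(D)$ carries a factor $t^{|\rho(\rr)|}$, so Lemma~\ref{lem:boundary} lets us replace each $x_j$ occurring in it by $\xi$. Since $t\xi=q$,
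\[
R(D)\equiv\sum_\rr q^{\gamma_1|\pi_1|+\dots+\gamma_{n-1}|\pi_{n-1}|}.
\]

It remains to check that every tuple of partitions with $\sum|\pi_i|\le\delta$ comes from a chain. Each $\pi_i$ has at most $\delta\le p_i$ parts, so it defines a set $S_i$ of size $p_i$. Since all $d_i\ge\delta$, we have $p_i+|\pi_i|\le p_{i+1}-|\pi_{i+1}|$ for $i<n-1$, and $p_{n-1}+|\pi_{n-1}|\le M$. By \eqref{eq:window}, the sets $S_i$ are nested and lie in $\{1,\dots,M\}$.
\end{proof}

\subsection{The product formula.}

\begin{proof}[Proof of Theorem \ref{thm:product}]
By Lemma~\ref{lem:perm}, $R(D_r)R(-D_l)\equiv\prod_vP(q^{\det v})$. Two factors of \eqref{eq:S2} are left.

\medskip
\noindent\emph{Step 1. The factor $\xx^{-\ww}$.}
Since $M\ge\delta$, Lemma~\ref{lem:boundary} gives
\[
\xx^{-\ww}\equiv\xi^{-|\ww|}\exp\sum_{j=0}^{M}\alpha_j\,(w_j+w_{M-j}),
\]
and only the terms with $j<\delta$ matter. Every edge of $\Delta$ has length at least $\delta$, so for these $j$ we have $w_j=d^{\,t}+j(c^r_1-c^l_1)$ and $w_{M-j}=d^{\,b}-j(c^r_n-c^l_m)$. Hence $w_j+w_{M-j}=d^{\,t}+d^{\,b}+j\kappa$, where
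\begin{equation}\label{eq:kappa}
\kappa=(c^r_1-c^r_n)+(c^l_m-c^l_1)=\sum_v\det v .
\end{equation}
By \eqref{eq:BK}, $\xx^{-\ww}\equiv\xi^{-|\ww|}B^{d^{\,t}+d^{\,b}}K^\kappa$. Put $\widetilde C_M=C_M\,\xi^MB^{-2M}$, a series which depends only on $M$. Using \eqref{eq:points} and $|\partial\Delta\cap\ZZ^2|=d^{\,t}+d^{\,b}+2M$, we obtain
\begin{equation}\tag{Severi3}\label{eq:S3}
\N_\Delta\equiv\widetilde C_M\,(t/q)^{|\Delta\cap\ZZ^2|-1}\,B^{|\partial\Delta\cap\ZZ^2|}\,K^\kappa\prod_vP(q^{\det v}).
\end{equation}

\medskip
\noindent\emph{Step 2. The constant.}
Let $M,M'\ge\delta$. Compare the rectangle of height $M$ and width $M'$ with the rectangle of height $M'$ and width $M$. Exchanging the coordinates of $(\CC^*)^2$ shows that they have the same Severi degrees. Both are $\delta$-large, they have the same numbers of lattice points and of boundary points, and neither has a side vertex. So \eqref{eq:S3} gives $\widetilde C_M\equiv\widetilde C_{M'}$. As this holds for every $\delta$, the series $\widetilde C_M$ converge coefficientwise to a series $C$, and $\widetilde C_M\equiv C$ for all $M\ge\delta$. Substituting in \eqref{eq:S3} proves the theorem.
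\end{proof}

\subsection{The node polynomials.}

\begin{proof}[Proof of Theorems \ref{thm:fixed} and \ref{thm:universal}]
By \eqref{eq:Mdb} and \eqref{eq:kappa}, the numbers $M$, $|\partial\Delta\cap\ZZ^2|$ and $\kappa$ are polynomials in $(\cc,\dd)$. So is $|\Delta\cap\ZZ^2|$, by \eqref{eq:points}, because adding up the widths gives
\[
|\ww|=(M+1)\,d^{\,t}+A(\cc^r,\dd^r)-A(\cc^l,\dd^l),
\]
where
\[
A(c_1,c_2,\dots;d_1,d_2,\dots)=\sum_ic_i\binom{d_i+1}{2}+\sum_{i<i'}c_id_id_{i'} .
\]
For $G\in1+t\QQ[[t]]$, each coefficient of $G^z=\exp(z\log G)$ is a polynomial in $z$. Therefore each coefficient of
\[
H=C\,(t/q)^{|\Delta\cap\ZZ^2|-1}\,B^{|\partial\Delta\cap\ZZ^2|}\,K^\kappa
\]
is a polynomial in $(\cc,\dd)$. Writing $[t^\delta]$ for the coefficient of $t^\delta$, set
\[
p^\cc_\delta(\dd)=[t^\delta]\Bigl(H\prod_vP(q^{\det v})\Bigr),\qquad p_\delta(\cc,\dd)=[t^\delta]\,H .
\]
The product over $v$ depends only on $\cc$, so Theorem~\ref{thm:product} gives Theorem~\ref{thm:fixed}. If every $\det v$ is at least $\delta+1$, this product is $\equiv1$, and we get Theorem~\ref{thm:universal}.
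\end{proof}

\begin{remark}\label{rmk:algorithm}
The polynomials are defined by a finite combinatorial procedure. Modulo $t^{\delta+1}$, the series $\xi$, $B$ and $K$ come from iterating \eqref{eq:char}. The series $C$ is then determined by Theorem~\ref{thm:product} for the square of side $\delta$, for which $\N_\Delta$ is the count of words $Z_\delta(\delta,\dots,\delta)$.
\end{remark}

\section{Explicit computations}\label{sec:computations}

\subsection{The universal series to second order.}
We follow Remark~\ref{rmk:algorithm} for $\delta=2$, working modulo $t^3$. From \eqref{eq:q} we get $\xi\equiv1-6t+60t^2$. For $y_j=x_j^{\Et}$, the first two characteristic equations are
\[
y_0\equiv1-t\,y_0y_1-t^2,\qquad y_1\equiv1-t\,(4y_1^2+y_0y_1+y_1y_2)-11t^2,
\]
while $y_2\equiv\xi$. Hence $y_0\equiv1-t+6t^2$ and $y_1\equiv1-6t+56t^2$, which gives $\alpha_0\equiv-5t+\frac{73}{2}t^2$ and $\alpha_1\equiv4t^2$. Counting words gives $Z_2(2,2,2)\equiv1+12t+22t^2$. Altogether,
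\begin{align*}
\log(t/q)&\equiv6t-42t^2,& \log B&\equiv-5t+\tfrac{81}{2}t^2,\\
\log K&\equiv4t^2,& \log C&\equiv4t-38t^2 .
\end{align*}
Let $V$ be twice the area of $\Delta$, let $p=|\partial\Delta\cap\ZZ^2|$, and let $n_i$ be the number of side vertices of determinant $i$. By Pick's theorem $|\Delta\cap\ZZ^2|-1=(V+p)/2$. So for every $2$-large polygon,
\begin{equation}\label{eq:order2}
\begin{split}
\log\N_\Delta\equiv{}&(3V-2p+4+n_1)\,t\\
&+\tfrac12\,(-42V+39p-76+8\kappa-9n_1+2n_2)\,t^2 .
\end{split}
\end{equation}

\subsection{Hirzebruch surfaces.}
The trapezoid of height $b$ with horizontal edges of lengths $a$ and $a+bm$ has no side vertices, $V=b^2m+2ab$ and $p=bm+2a+2b$. The two coefficients in \eqref{eq:order2} are then the polynomials $q_1$ and $q_2$ found by computer in \cite[Section 6.1]{AB}.

\subsection{A singular surface.}
The pentagon of \cite[Section 6.2]{AB} has a single side vertex, of determinant $c$. For $c\ge3$, formula \eqref{eq:order2} reads
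\[
\log\N_\Delta\equiv(3V-2p+4)\,t+\tfrac12\,(-42V+39p-76+8c)\,t^2 .
\]
The first coefficient agrees with the one given there. The two-node polynomial printed in the arXiv version of \cite{AB} corresponds to an additional summand $4(d_1c+d_0)(d_2-1)c$ in the second bracket, in the notation of that paper. Such a summand is excluded by Theorem~\ref{thm:product}, and also by the main theorem of \cite{LO}.

\section{Further directions and open problems}\label{sec:further}

\begin{itemize}
\item We have not treated polygons with $d^{\,t}=0$ or $d^{\,b}=0$. They lie outside the main theorems of \cite{AB}, but are covered in \cite{LO}. Their width vectors leave the orthants of Proposition~\ref{prop:exp}. Can the correction terms of \cite{LO} be found by solving \eqref{eq:rec} on a larger region?
\item The proofs of Lemma~\ref{lem:rec}, Proposition~\ref{prop:exp} and Lemma~\ref{lem:boundary} do not use the particular multiplicity $k_e^2$ of a long letter. It would be worth carrying the whole argument over to the refined and relative counts of \cite{GK,DN}.
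\item The series $B$ and $K$ are determined by the equations \eqref{eq:char} on a half-line. By the comparison in \cite{LO}, a closed form for that solution would give closed forms for the two series $B_1$ and $B_2$ in G\"ottsche's formula \cite{Go}.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AB} F.~Ardila and F.~Block, \emph{Universal polynomials for Severi degrees of toric surfaces}, Adv. Math. \textbf{237} (2013), 165--193; arXiv:1012.5305.

\bibitem{Bl} F.~Block, \emph{Computing node polynomials for plane curves}, Math. Res. Lett. \textbf{18} (2011), 621--643.

\bibitem{BCK} F.~Block, S.~J.~Colley, and G.~Kennedy, \emph{Computing Severi degrees with long-edge graphs}, Bull. Braz. Math. Soc. \textbf{45} (2014), 625--647; arXiv:1303.5308.

\bibitem{BG} F.~Block and L.~G\"ottsche, \emph{Fock spaces and refined Severi degrees}, arXiv:1409.4868.

\bibitem{BlM} T.~Blomme and G.~M\'evel, \emph{Asymptotic computations of tropical refined invariants in genus 0 and 1}, arXiv:2403.17474.

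\bibitem{BM} E.~Brugall\'e and G.~Mikhalkin, \emph{Floor decompositions of tropical curves: the planar case}, Proceedings of G\"okova Geometry-Topology Conference 2008, G\"okova, 2009, pp.~64--90; arXiv:0812.3354.

\bibitem{CP} Y.~Cooper and R.~Pandharipande, \emph{A Fock space approach to Severi degrees}, arXiv:1210.8062.

\bibitem{DI} P.~Di~Francesco and C.~Itzykson, \emph{Quantum intersection rings}, The moduli space of curves, Progr. Math., vol.~129, Birkh\"auser, 1995, pp.~81--148.

\bibitem{DN} Y.~Ding and D.~Ni, \emph{Universal polynomials for Gromov--Witten invariants on toric surfaces}, arXiv:2610.35122.

\bibitem{FM} S.~Fomin and G.~Mikhalkin, \emph{Labeled floor diagrams for plane curves}, J. Eur. Math. Soc. \textbf{12} (2010), 1453--1496.

\bibitem{Good} I.~J.~Good, \emph{Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 367--380.

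\bibitem{Go} L.~G\"ottsche, \emph{A conjectural generating function for numbers of curves on surfaces}, Comm. Math. Phys. \textbf{196} (1998), 523--533.

\bibitem{GK} L.~G\"ottsche and B.~Kikwai, \emph{Refined node polynomials via long edge graphs}, arXiv:1511.02726.

\bibitem{KST} M.~Kool, V.~Shende, and R.~P.~Thomas, \emph{A short proof of the G\"ottsche conjecture}, Geom. Topol. \textbf{15} (2011), 397--406.

\bibitem{Liu} F.~Liu, \emph{A combinatorial analysis of Severi degrees}, Adv. Math. \textbf{298} (2016), 1--50; arXiv:1304.1256.

\bibitem{LO} F.~Liu and B.~Osserman, \emph{Severi degrees on toric surfaces}, J. Reine Angew. Math. \textbf{739} (2018), 121--158; arXiv:1401.7023.

\bibitem{Me} G.~M\'evel, \emph{Universal polynomials for tropical refined invariants in genus 0}, arXiv:2312.16871.

\bibitem{Mi} G.~Mikhalkin, \emph{Enumerative tropical algebraic geometry in $\mathbb R^2$}, J. Amer. Math. Soc. \textbf{18} (2005), 313--377.

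\bibitem{Tz} Y.-J.~Tzeng, \emph{A proof of the G\"ottsche--Yau--Zaslow formula}, J. Differential Geom. \textbf{90} (2012), 439--472.

\end{thebibliography}

\end{document}
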